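# Estimation of fractional-order linear systems without stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation, from one trajectory of length $n$, of an $r$-dimensional fractional-order linear system whose orders, system matrix and innovation covariance are all unknown. Existing finite-sample bounds for the orders and system matrix assume stability. We give an estimate, computable in polynomially many arithmetic operations, whose operator-norm error is at most $C(r\log^3n/n)^{1/2}$ with high probability, whether the system is stable, marginally stable or explosive. The orders may lie in any fixed compact set of nonintegers, and $C$ depends on neither the dimension nor the characteristic roots. For the system matrix the rate is minimax up to the logarithmic factor, whereas least squares can be inconsistent. The first stage of the procedure estimates an inverse spectral density, and applies also to multi-term and distributed-order systems.

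## 1. Introduction

Fractional-order linear systems combine power-law memory in each coordinate with feedback between coordinates, and are used to model neural and other physiological signals. The basic form is

$$
\Delta^{\alpha}x_t=Ax_{t-1}+\varepsilon_t,\quad t\ge1,\qquad x_t=0,\quad t\le0. \tag{1.1}
$$

Here $x_t\in\mathbb R^r$ is observed, $L$ is the lag operator, and $\Delta^\alpha=\operatorname{diag}\{(1-L)^{\alpha_1},\dots,(1-L)^{\alpha_r}\}$. The innovations $\varepsilon_t$ have mean zero and covariance matrix $\Sigma$. The system is called stable if

$$
\det\big[\operatorname{diag}\{(1-z)^{\alpha_i}\}-zA\big]\ne0,\qquad |z|\le1. \tag{1.2}
$$

For fractional time series, Hualde and Robinson [6] proved consistency and asymptotic normality of least squares over an arbitrarily large range of orders. Multivariate and cointegrated models are treated in [11] and [8]. These results hold the dimension fixed and exclude explosive roots.

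Finite-sample theory for (1.1) is recent. Chatterjee and Pequito [1] analyzed a truncation of the system. The closest work to ours is by Zhang et al. [17], who bound the errors of a grid-search least squares estimate of $\alpha$ and $A$, for $\alpha\in(0,1)^r$ and Gaussian innovations with $\Sigma=\sigma^2I_r$. They obtain the rate $n^{-1/2}$ up to logarithms, with system-dependent constants and polynomial factors in $r$ and in the inverse failure probability. They assume (1.2), and leave unstable systems as an open direction.

Instability raises two difficulties. The first is familiar from ordinary vector autoregressions. Least squares works for nonexplosive systems [15], and for explosive ones whose explosive roots have geometric multiplicity one [4, 14], but it can be inconsistent otherwise [10, 12]. The second comes from the infinite memory. When $x_t$ grows exponentially, a polynomially small error in the filter can produce an exponentially large residual. The usual arguments based on truncating the filter or discretizing the orders then fail.

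In this paper we remove (1.2) altogether. We estimate $\alpha$, $A$ and $\Sigma$ at a rate that is uniform over all $A$ of bounded norm, and the sample size required is linear in $r$ up to logarithms. The orders can be any nonintegers in a given compact set, and the innovations need not be Gaussian. Theorem 2.2 states the result.

Most of the work is done for the more general model

$$
\Phi(L)x_t=\varepsilon_t,\quad t\ge 1,\qquad \Phi(z)=\sum_{k=0}^\infty F_k\frac{\log^k(1-z)}{k!},\qquad F_0=I_r, \tag{1.3}
$$

where again $x_t=0$ for $t\le 0$, and $\|F_k\|$ grows at most like $b^k$ for a known $b\ge1$. Model (1.1) is the case $F_k=\operatorname{diag}(\alpha_i^k)+A$, $k\ge1$. Put $\Omega=\Sigma^{-1}$ and

$$
\Gamma(z)=(1-z)^{4b}\Phi(z),\qquad S(z)=\Gamma(z)^*\Omega\,\Gamma(z),\quad |z|=1.
$$

Apart from a known scalar factor, $S$ is the inverse spectral density of $x_t$ in the stable case. It is well defined and bounded in every case, and we estimate it first.

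Stack the observations $x_1,\dots,x_n$, coordinate by coordinate, into $x\in\mathbb R^{rn}$, and regard $L$ as the $n\times n$ shift matrix. For a scalar or matrix power series $g(z)=\sum g_kz^k$, write $g(L)=\sum g_k\otimes L^k$. This operation is multiplicative, and $\|g(L)\|\le\sup_{|z|<1}\|g(z)\|$. We use $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Define

$$
\Delta=I_n-L,\qquad \Lambda=\log\Delta,\qquad \Psi_k=\Delta^{4b}\frac{(2b\Lambda)^k}{k!},\qquad y=(I_r\otimes\Delta^{-4b})x .
$$

Then $\Lambda^n=0$ and $\Gamma(L)y=\varepsilon$. The inverse covariance matrix of $y$ is $Q=\Gamma(L)'(\Omega\otimes I_n)\Gamma(L)$.

Let $m=\lceil\log n\rceil$. For an array $c$ of $1\times r$ vectors $c_{jk}$, put

$$
H(c)=\sum_{j=0}^m\sum_{k=0}^{n-1}c_{jk}\otimes\Psi_j'\Psi_k .
$$

For $u\in\mathbb R^r$, $U=u\otimes I_n$ and a chosen $\lambda>0$, define

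$$
\hat c(u)=\arg\min_c\Big[\tfrac12|H(c)y|^2-\operatorname{tr}\{H(c)U\}+\tfrac\lambda2|c|^2\Big]. \tag{1.4}
$$

The minimizer is linear in $u$, so there is an $rn\times rn$ matrix $\hat Q$ with $U'\hat Q=H(\hat c(u))$ for all $u$. Writing $\hat Q_{ij}$ for its $n\times n$ blocks, we estimate $S$ by

$$
\hat S_{ij}(z)=\frac1n\sum_{s,t=1}^n\hat Q_{ij}(s,t)z^{s-t}. \tag{1.5}
$$

The criterion in (1.4) is a ridge version of Hyvärinen's score matching [7]. Up to a constant, its first two terms have expectation $\frac12E|H(c)y-U'Qy|^2$. Score matching has been applied to stationary time series in [2], and with regularization to graphical models in [9]. The new point here is that, although (1.4) has about $rn\log n$ unknowns and $y$ may be exponentially large, only $O(r\log^2n)$ directions matter.

Section 2 gives the assumptions and proves the error bounds. Section 3 proves a lower bound and the inconsistency of least squares. Section 4 contains comments, and Section 5 the lemmas.

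## 2. Rates of convergence

### 2.1. The inverse spectral density

Fix $b\ge1$ and $K\ge2$. Two assumptions suffice for this stage.

**A1.** In (1.3), $\|F_k\|\le Kb^k$ for all $k$.

Nothing is assumed about the zeros of $\det\Phi(z)$. Model (1.1) satisfies A1, with $K+1$ in place of $K$, when $\max_i|\alpha_i|\le b$ and $\|A\|\le K$.

**A2.** We have $\varepsilon_t=G\xi_t$, where $G$ is $r\times r$ and $\Sigma=GG'$ has its eigenvalues in $[K^{-1},K]$. The variables $\xi_{it}$ are independent, with mean zero, unit variance and $E\exp(\xi_{it}^2/K^2)\le2$.

The $\xi_{it}$ need not be identically distributed or have densities.

Throughout, $n\ge\max(r,3)$, and $C$ denotes a constant, varying from place to place, that depends only on $b$ and $K$. The space $L^2$ refers to the uniform probability measure on $|z|=1$. For an $r\times r$ matrix function $M$, put

$$
\|M\|_\star=\sup_{u\in\mathbb R^r,\,|u|=1}\|u'M\|_{L^2}.
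$$

**Theorem 2.1.** *Let (1.3), A1 and A2 hold, and let $\lambda\ge r\log^3n$. Then with probability at least $1-e^{-\lambda}$,*

$$
\|\hat S-S\|_\star\le C(\lambda/n)^{1/2}.
$$

**Proof.** For complex $|\gamma|\le4b$, the function $(1-z)^{4b+\gamma}$ is bounded by $C$ on the unit disc. Since $\Delta^{4b+\gamma}=\sum_k(\gamma/2b)^k\Psi_k$, Cauchy's inequality gives $\|\Psi_k\|\le C2^{-k}$. Also

$$
\Gamma(L)=\sum_k\Gamma_k\otimes\Psi_k,\qquad \Gamma_k=(2b)^{-k}F_k,\qquad\|\Gamma_k\|\le K2^{-k}.
$$

Consequently

$$
\|\Gamma(L)\|\le C,\qquad\|H(c)\|\le C|c|. \tag{2.1}
$$

Put $\rho(c)^2=|H(c)y|^2+\lambda|c|^2$. We shall find an event of probability at least $1-e^{-\lambda}$ on which $|\xi|^2\le Cn\lambda$ and, for all $c$ and all unit vectors $u$,

$$
\big|\langle H(c)y,U'Qy\rangle-\operatorname{tr}\{H(c)U\}\big|\le C\lambda^{1/2}\rho(c),\qquad\|H(c)\|_F\le C\rho(c). \tag{2.2}
$$

On that event we then show that

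$$
\sup_{|u|=1}\|U'(\hat Q-Q)\|_F\le C\lambda^{1/2}, \tag{2.3}
$$

and finally we pass from $Q$ to $S$.

*Proof of (2.2).* Let $\ell=1+\log n$ and $Z=\Lambda/(2\ell)$. Since $\Lambda=-\sum_{j<n}L^j/j$, we have $\|Z\|\le\frac12$ and $Z^n=0$. With the same tensor convention as for $L$,

$$
\Phi(L)=f(Z),\qquad H(c)=\sum_{j=0}^m\Psi_j'\Delta^{4b}\psi_j(Z),
$$

where

$$
f(s)=\sum_{k<n}F_k\frac{(2\ell s)^k}{k!},\qquad\psi_j(s)=\sum_{k<n}c_{jk}\frac{(4b\ell s)^k}{k!}.
$$

In the notation of Lemma 1, $\sum2^k\|f_k\|\le Ke^{4b\ell}$ and $|\psi_j|_2\le e^{8b\ell}|c|$. Apply that lemma with $\epsilon=e^{-8b\ell}/n$. It gives a nonrandom subspace $\mathcal V^0$, independent of $c$ and of dimension at most $Cr\log n$, such that

$$
\psi_j=v_j+q_jf \pmod{s^n},\qquad v_j\in\mathcal V^0,\qquad|q_j|_1\le|c|/n .
$$

Because $\|Z\|\le\frac12$, we have $\|q_j(Z)\|\le2|q_j|_1$. Hence

$$
H(c)=H_1+R\,\Gamma(L),\qquad H_1=\sum_j\Psi_j'\Delta^{4b}v_j(Z),\qquad R=\sum_j\Psi_j'q_j(Z), \tag{2.4}
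$$

with $\|R\|\le C|c|/n$. The matrix $H_1$ lies in a nonrandom linear space $\mathcal W$ of dimension at most $Cr\log^2n$.

Now take $D=(G^{-1}\otimes I_n)\Gamma(L)$, so that $Dy=\xi$, $Q=D'D$ and $\|D\|\le C$. Apply Lemma 2 to the family $\{UH_1:u\in\mathbb R^r,\ H_1\in\mathcal W\}$. This family is quadratic in $p\le Cr\log^2n$ parameters, and $N=rn\le n^2$, so $p\log N\le C\lambda$. The lemma, with a constant multiple of $\lambda$ in place of $\lambda$, supplies an event of probability at least $1-e^{-\lambda}$ on which $|\xi|^2\le C(rn+\lambda)\le Cn\lambda$ and, for $|u|=1$,

$$
\lambda^{-1/2}\big|\langle H_1y,U'Qy\rangle-\operatorname{tr}(H_1U)\big|+\|H_1\|_F\le C\big(|H_1y|^2+\lambda\|H_1\|^2\big)^{1/2}. \tag{2.5}
$$

The remainder in (2.4) acts on $y$ only through $\Gamma(L)y=\varepsilon$. Since $|\varepsilon|+|Qy|\le C|\xi|$, and $R$ has $n$ rows,

$$
|R\varepsilon|\le C|c|(\lambda/n)^{1/2},\qquad|\langle R\varepsilon,U'Qy\rangle|\le C\lambda|c|,\qquad|\operatorname{tr}\{R\,\Gamma(L)U\}|+\|R\,\Gamma(L)\|_F\le C|c|.
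$$

By these bounds and (2.1), the right side of (2.5) is at most $C\rho(c)$. Adding the remainder to (2.5), and using $\lambda^{1/2}|c|\le\rho(c)$, gives (2.2).

*Proof of (2.3).* Fix a unit vector $u$ and put $c^0_{jk}=u'\Gamma_j'\Omega\Gamma_k$, so that $|c^0|\le C$. Then

$$
U'Q-H(c^0)=U'\Big(\sum_{j>m}\Gamma_j\otimes\Psi_j\Big)'(\Omega\otimes I_n)\Gamma(L).
$$

The sum in parentheses has norm at most $C4^{-m}\le C/n$. Using $\Gamma(L)y=\varepsilon$ again,

$$
\|U'Q-H(c^0)\|_F\le C,\qquad|\{U'Q-H(c^0)\}y|\le C\lambda^{1/2}. \tag{2.6}
$$

Let $c=\hat c(u)-c^0$. The first-order condition for (1.4), in the direction $c$, reads

$$
\rho(c)^2=\operatorname{tr}\{H(c)U\}-\langle H(c)y,H(c^0)y\rangle-\lambda\langle c,c^0\rangle .
$$

By (2.2), (2.6) and $|c^0|\le C$, the right side is at most $C\lambda^{1/2}\rho(c)$. Thus $\rho(c)\le C\lambda^{1/2}$. The second bound in (2.2) and the first in (2.6) now give (2.3).

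*Passage to $S$.* Let $S_n$ be defined by (1.5) with $Q$ in place of $\hat Q$. By Parseval's identity and the Cauchy–Schwarz inequality, every $n\times n$ matrix $X$ satisfies

$$
\Big\|n^{-1}\sum_{s,t}X(s,t)z^{s-t}\Big\|_{L^2}^2\le\|X\|_F^2/n .
$$

So (2.3) implies $\|\hat S-S_n\|_\star\le C(\lambda/n)^{1/2}$.

Write $\Gamma(z)=\sum g_kz^k$. Then $S(z)=\sum_{k,l}g_k'\Omega g_lz^{l-k}$, while

$$
S_n(z)=\sum_{k,l}\Big(1-\frac{\max(k,l)}n\Big)_+g_k'\Omega g_lz^{l-k}.
$$

By A1, the function $\sum F_k\zeta^k/k!$ and its first three derivatives are bounded by $Ce^{b|\zeta|}$. At $\zeta=\log(1-z)$, $|z|<1$, this is at most $C|1-z|^{-b}$. The third derivative of $\Gamma(z)$ is therefore bounded by $C|1-z|^{3b-3}\le C$, whence $\|g_k\|\le C(1+k)^{-3}$. It follows that $\sup_z\|S_n(z)-S(z)\|\le C/n$, which completes the proof. ∎

### 2.2. The orders, system matrix and covariance

We return to (1.1) and add one condition.

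**A3.** We have $\|A\|\le K$ and $\alpha_i\in\mathcal A$ for all $i$, where $\mathcal A\subset[-b,b]$ is a known finite union of closed intervals containing no integer.

Every compact set of nonintegers lies in such an $\mathcal A$ for some $b$. The $\alpha_i$ may be equal or distinct, and $A$ may be singular or nondiagonalizable. From now on, $C$ may also depend on $\mathcal A$.

Put $w=1-z$. For $|a_1|,|a_2|<2b$, define functions $\phi_l=\phi_l(a_1,a_2)$ on the unit circle by

$$
\phi_1=|w|^{8b}\bar w^{a_1}w^{a_2},\qquad\phi_2=-|w|^{8b}z\bar w^{a_1},\qquad\phi_3=-|w|^{8b}\bar zw^{a_2},\qquad\phi_4=|w|^{8b}.
$$

These are smooth $L^2$-valued functions of $(a_1,a_2)$. With $B=\Omega A$ and $V=A'\Omega A$, direct multiplication gives

$$
S_{ij}=\Omega_{ij}\phi_1+B_{ij}\phi_2+B_{ji}\phi_3+V_{ij}\phi_4\quad\text{at }(a_1,a_2)=(\alpha_i,\alpha_j). \tag{2.7}
$$

In particular, $S_{ii}=h(\vartheta_i)$ with $\vartheta_i=(\alpha_i,\Omega_{ii},B_{ii},V_{ii})$, where

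$$
h(a,v_1,v_2,v_3)=v_1\phi_1(a,a)+v_2\{\phi_2(a,a)+\phi_3(a,a)\}+v_3\phi_4 .
$$

The vector $\vartheta_i$ lies in $\mathcal K=\mathcal A\times[K^{-1},K]\times[-K^2,K^2]\times[0,K^3]$.

The estimates are obtained from $\hat S$ in three steps.

1. Let $\hat\vartheta_i$ minimize $\|\hat S_{ii}-h(\vartheta)\|_{L^2}$ over an $n^{-1}$-net of $\mathcal K$ with $O(n^4)$ points. Let $\hat\alpha_i$ be its first component.
2. Project $\hat S_{ij}$ in $L^2$ on $\phi_1,\dots,\phi_4$, evaluated at $(\hat\alpha_i,\hat\alpha_j)$. Call the real parts of the first two coefficients $\tilde\Omega_{ij}$ and $\hat B_{ij}$. They are unique by Lemma 3(i).
3. Form $\hat\Omega$ by truncating the eigenvalues of $(\tilde\Omega+\tilde\Omega')/2$ to $[K^{-1},K]$. Set $\hat\Sigma=\hat\Omega^{-1}$ and $\hat A=\hat\Sigma\hat B$.

**Theorem 2.2.** *Let (1.1), A2 and A3 hold, and let $\lambda\ge r\log^3n$. Then with probability at least $1-e^{-\lambda}$,*

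$$
\max_i|\hat\alpha_i-\alpha_i|+\|\hat A-A\|+\|\hat\Sigma-\Sigma\|\le C(\lambda/n)^{1/2},
$$

*where $C$ depends only on $b$, $K$ and $\mathcal A$.*

**Proof.** Put $\eta=(\lambda/n)^{1/2}$, and work on the event of Theorem 2.1. There $\|\hat S_{ii}-h(\vartheta_i)\|_{L^2}\le C\eta$ for every $i$. Comparing $\hat\vartheta_i$ with the net point nearest to $\vartheta_i$, and using both inequalities of Lemma 3(ii), we obtain

$$
\max_i|\hat\alpha_i-\alpha_i|\le C(\eta+n^{-1})\le C\eta .
$$

Let $\tilde S$ be the function $S$ that corresponds to $(\hat\alpha,A,\Sigma)$. The derivative of $w^{4b+a}$ with respect to $a$ is bounded for $|a|\le b$, so $\sup_z\|\tilde S(z)-S(z)\|\le C\eta$. Thus $M=\hat S-\tilde S$ satisfies $\|M\|_\star\le C\eta$.

Let $\chi_1,\dots,\chi_4$ be the basis dual to $\phi_1,\dots,\phi_4$ in their span. Applying (2.7) to $\tilde S$ gives

$$
\tilde\Omega_{ij}-\Omega_{ij}=\operatorname{Re}\langle M_{ij},\chi_1(\hat\alpha_i,\hat\alpha_j)\rangle,\qquad\hat B_{ij}-B_{ij}=\operatorname{Re}\langle M_{ij},\chi_2(\hat\alpha_i,\hat\alpha_j)\rangle . \tag{2.8}
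$$

To bound these matrices without losing a factor of $r$, we separate the variables in $\chi_l$. By Lemma 3(i), $\chi_l$ is smooth on a neighbourhood of $\mathcal A^2$. Multiply it by a smooth cutoff and expand in a Fourier series on $[-2b,2b]^2$. On $\mathcal A^2$ this gives

$$
\chi_l(a_1,a_2)=\sum_{k\in\mathbb Z^2}\chi_{lk}\exp\Big\{\frac{\mathrm i\pi(k_1a_1+k_2a_2)}{2b}\Big\},\qquad\sum_k\|\chi_{lk}\|_{L^2}\le C .
$$

For real unit vectors $u$ and $v$, the $k$th term contributes $\langle\tilde u'M\tilde v,\chi_{lk}\rangle$ to $\sum_{i,j}u_iv_j\langle M_{ij},\chi_l(\hat\alpha_i,\hat\alpha_j)\rangle$. Here $\tilde u$ and $\tilde v$ arise from $u$ and $v$ by multiplying their entries by numbers of modulus one. Splitting $\tilde u$ into real and imaginary parts shows that $\|\tilde u'M\tilde v\|_{L^2}\le2\|M\|_\star$. Summing over $k$ in (2.8),

$$
\|\tilde\Omega-\Omega\|+\|\hat B-B\|\le C\eta .
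$$

By Weyl's inequality, the truncation in step 3 at most doubles the error in $\Omega$. The theorem follows from $\|\hat\Sigma\|\le K$ and the identities

$$
\hat\Sigma-\Sigma=\hat\Sigma(\Omega-\hat\Omega)\Sigma,\qquad\hat A-A=\hat\Sigma\{\hat B-B-(\hat\Omega-\Omega)A\}. \qquad ∎
$$

## 3. A lower bound and the failure of least squares

With $\lambda=r\log^3n$, the rate for $A$ in Theorem 2.2 can be improved by at most the factor $\log^{3/2}n$. This remains so if $\alpha$ and $\Sigma$ are known.

**Theorem 3.1.** *In (1.1), let $\alpha_i=a\in(0,1)$ for all $i$, and let the $\varepsilon_t$ be independent $N(0,I_r)$. Then for $n\ge r$ and every estimate $\bar A$,*

$$
\sup_{\|A\|\le2}P\Big\{\|\bar A-A\|\ge\frac a{32}\Big(\frac rn\Big)^{1/2}\Big\}\ge\frac14 .
$$

**Proof.** Put $\epsilon=(a/4)(r/n)^{1/2}$. For $|v|\le1$, let $A_v=-aI_r+\epsilon e_1v'$, where $e_1$ is the first coordinate vector. Let $\Phi_v$ be the corresponding filter and $P_v$ the law of $x$.

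The coefficients of $(1-z)^a+az-1$ are nonpositive and sum to $a-1$. Hence $\|\Phi_v(L)-I\|\le1-a+\epsilon$, and so $\|\Phi_v(L)^{-1}\|\le2/a$. The Kullback–Leibler divergence of $P_v$ from $P_0$ is therefore

$$
\frac{\epsilon^2}2\sum_{t=1}^nE_v(v'x_{t-1})^2\le\frac{2n\epsilon^2}{a^2}=\frac r8 .
$$

By comparison of volumes, the unit ball contains $4^r$ points at mutual distances at least $1/4$. By Fano's inequality [3], any rule for deciding among them has average error probability at least $1-(r/8+\log2)/(r\log4)>1/4$. The corresponding matrices $A_v$ are at least $\epsilon/4$ apart, and the claim follows. ∎

The next result shows that no estimate of the orders, however accurate, makes least squares consistent for all systems. Its proof adapts the forward-looking representation used for explosive autoregressions in [10, 12].

**Theorem 3.2.** *In (1.1), let $r=2$, $\alpha=(\frac12,\frac12)'$ and $A=\sqrt2I_2$, and let the $\varepsilon_t$ be independent $N(0,I_2)$. Let $\check\alpha\to_p\alpha$, and let $\check A$ be the least squares coefficient in the regression of $\Delta^{\check\alpha}x_t$ on $x_{t-1}$. Then $\check A$ does not converge in probability to $A$.*

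**Proof.** The function $\varphi(z)=(1-z)^{1/2}-\sqrt2z$ has exactly one zero in the closed unit disc, a simple one at $z=\frac12$. If an absolutely summable series vanishes at $\frac12$, its quotient by $1-2z$ is absolutely summable. Wiener's lemma, applied to $\varphi(z)/(1-2z)$, therefore gives

$$
\frac1{\varphi(z)}=\frac\kappa{1-2z}+\sum_{j\ge0}\beta_jz^j,\qquad\kappa\ne0,\qquad\sum|\beta_j|<\infty .
$$

So for $t\ge1$ we have $x_t=2^t\zeta+s_t$, where

$$
\zeta=\kappa\sum_{j\ge1}2^{-j}\varepsilon_j,\qquad s_t=\sum_{j<t}\beta_j\varepsilon_{t-j}-\kappa\sum_{j\ge1}2^{-j}\varepsilon_{t+j}.
$$

Here $\sup_tE|s_t|^2<\infty$, and a variance calculation gives

$$
n^{-1}\sum_{t=2}^n\varepsilon_ts_{t-1}'\to_p-(\kappa/2)I_2 . \tag{3.1}
$$

For a matrix series $d(z)=\sum d_jz^j$ with $\|d\|_1=\sum\|d_j\|<\infty$, we have

$$
d(L)x_t=2^td(\tfrac12)\zeta+e_t(d),\qquad e_t(d)=\sum_{j<t}d_js_{t-j}-\sum_{j\ge t}2^{t-j}d_j\zeta . \tag{3.2}
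$$

Uniformly in $d$, $\sum_{t\le n}|e_t(d)|^2\le\|d\|_1^2\,O_p(n)$. The filter with orders $\check\alpha$ and system matrix $\operatorname{diag}(2^{1-\check\alpha_i})$ vanishes at $\frac12$. By (3.2) and comparison with this filter, the least squares residuals satisfy $\sum|\check\varepsilon_t|^2=O_p(n)$.

Suppose that $\check A\to_pA$, and let $d$ be the fitted filter minus the true one. Then $\|d\|_1\to_p0$ and

$$
\check\varepsilon_t=\varepsilon_t+2^td(\tfrac12)\zeta+e_t(d).
$$

Taking $t=n$ shows that $2^nd(\frac12)\zeta=O_p(n^{1/2})$. Let $v$ be a unit vector orthogonal to $\zeta$, so that $x_{t-1}'v=s_{t-1}'v$ for $t\ge2$. The normal equations and (3.1) give

$$
0=n^{-1}\sum_{t=2}^n\check\varepsilon_ts_{t-1}'v=-(\kappa/2)v+O_p(n^{-1/2})+o_p(1),
$$

which is impossible. ∎

## 4. Further comments and extensions

(1) The first stage solves $r$ linear systems with a common positive definite matrix of order $(m+1)nr$. The second uses $O(rn^4)$ evaluations of a criterion and $r^2$ regressions on four functions. The integrands are Lipschitz, so the integrals can be replaced by polynomially long Riemann sums without affecting the bound. With $\lambda=r\log^3n$, the number of arithmetic operations is thus polynomial in $n$. We make no claim about numerical stability in fixed precision, since explosive data span exponentially many scales.

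(2) Integer orders are excluded only for identification, and Theorem 2.1 allows them. Orders $0$ and $1$ describe the same systems after a shift of $A$. Moreover, at an integer order $S$ need not determine the parameters, because reflecting a root of a scalar autoregression in the unit circle only rescales its spectrum. At noninteger orders, the branch point at $z=1$ separates the four terms of (2.7). This is why $\Sigma$ need not be known.

(3) Assumption A1 covers every filter $\Phi(z)=\int_{-b}^b(1-z)^a\mu(da)$, where $\mu$ is a matrix measure with total mass $I_r$ and total variation at most $K$. This includes multi-term and distributed-order systems, systems with several lags, and the fractionally cointegrated autoregressions of [8] started from zero. Recovering their parameters from $S$ would require an analogue of Lemma 3.

(4) Theorem 3.1 concerns $A$ only, and a single order may be estimable more accurately than Theorem 2.2 indicates. We do not know whether the logarithmic factor can be removed. For a fixed stable system, the bounds of [17] carry a smaller power of $\log n$.

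## 5. Technical lemmas

Let $\mathcal V_n$ be the space of polynomials $q(s)=\sum_{k<n}q_ks^k$ with real $1\times r$ coefficients, with products reduced modulo $s^n$. For $a=1,2$, put $|q|_a^2=\sum a^{2k}|q_k|^2$. The first lemma is an approximate Weierstrass division whose remainder space has dimension linear in $r$.

**Lemma 1.** *Let $f(s)=\sum f_ks^k$ have real $r\times r$ coefficients, with $f_0=I_r$ and $\sum2^k\|f_k\|\le M$, and let $\epsilon>0$. There is a subspace $\mathcal V^0\subset\mathcal V_n$ with*

$$
\dim\mathcal V^0\le2r\log(M^2+4\epsilon^{-2})
$$

*such that every $\psi\in\mathcal V_n$ can be written as $\psi=v+qf$, with $v\in\mathcal V^0$ and $|q|_1\le\epsilon|\psi|_2$.*

**Proof.** Let $\sigma_1,\dots,\sigma_{rn}$ be the singular values of the map $T_n:\psi\mapsto\psi f^{-1}$ from $(\mathcal V_n,|\cdot|_2)$ to $(\mathcal V_n,|\cdot|_1)$. Let $\mathcal V^0$ be spanned by the singular vectors in the domain with $\sigma_i>\epsilon$. Take $v$ to be the orthogonal projection of $\psi$ on $\mathcal V^0$, and $q=T_n(\psi-v)$. Then $|q|_1\le\epsilon|\psi|_2$, and it remains to bound $\dim\mathcal V^0$.

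Let $G_n(t)$ be the determinant of the quadratic form $|qf|_2^2+t|q|_1^2$ in the coefficients of $q$. The map $q\mapsto qf$ has determinant one, so $G_n(0)=\prod_{k<n}4^{rk}$. Also

$$
d_n(t):=\prod_i(1+t\sigma_i^2)=G_n(t)/G_n(0).
$$

Consider the form with parameter $4t$. On constant polynomials it is at most $(M^2+4t)|q_0|^2$. On polynomials $q=s\tilde q$, with $\tilde q\in\mathcal V_{n-1}$, it equals $4(|\tilde qf|_2^2+t|\tilde q|_1^2)$, computed in $\mathcal V_{n-1}$. Fischer's inequality bounds the determinant of a positive definite matrix by the product of the determinants of its two diagonal blocks. Hence

$$
G_n(4t)\le(M^2+4t)^r\,4^{r(n-1)}G_{n-1}(t).
$$

Dividing by $G_n(0)=4^{r(n-1)}G_{n-1}(0)$ gives $d_n(4t)\le(M^2+4t)^rd_{n-1}(t)$.

The map $T_{n-1}$ is obtained from $T_n$ by restricting to $\mathcal V_{n-1}$ and discarding the last coefficient of the image. So $d_{n-1}(t)\le d_n(t)$, and

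$$
\prod_i\frac{1+4t\sigma_i^2}{1+t\sigma_i^2}\le(M^2+4t)^r .
$$

Take $t=\epsilon^{-2}$. Every factor is at least $1$, and those with $\sigma_i>\epsilon$ are at least $5/2$. Since $\log(5/2)>\frac12$, the bound follows. ∎

The next proof uses two published results.

- The Hanson–Wright inequality [13]: if $\xi$ has entries as in A2, $M$ is a real square matrix and $s>0$, then with probability at least $1-2e^{-s}$,
$$|\xi'M\xi-\operatorname{tr}M|\le C(\|M\|_Fs^{1/2}+\|M\|s).$$
- Warren's bound [16], in the form given in [5]: any $k$ real polynomials of degree at most $d$ in $p$ variables realize at most $(8edk)^p$ sign vectors in $\{-1,0,1\}^k$.

The proof applies a uniform law of large numbers to a bounded part of the criterion, and needs only a lower bound for the part that may diverge. Such a separation is made in [6] between ranges of the memory parameter. Here it is made between singular values.

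**Lemma 2.** *Let $\xi\in\mathbb R^N$, $N\ge3$, have entries as in A2. Let $D$ be nonsingular with $\|D\|\le K_1$, and put $y=D^{-1}\xi$ and $Q=D'D$. Let $\{H(\theta):\theta\in\mathbb R^p\}$ be a family of $N\times N$ matrices, closed under multiplication by positive scalars, whose entries are polynomials of degree at most two in $\theta$. If $\lambda\ge p\log N$, then with probability at least $1-e^{-\lambda}$ we have $|\xi|^2\le C(N+\lambda)$ and, for all $H$ in the family,*

$$
\lambda^{-1/2}|\langle Hy,Qy\rangle-\operatorname{tr}H|+\|H\|_F\le C\big(|Hy|^2+\lambda\|H\|^2\big)^{1/2}.
$$

*The constant depends only on $K$ and $K_1$.*

**Proof.** Put $J=HD^{-1}$, so that $Hy=J\xi$. Define $P=JJ'(I+JJ')^{-1}$ and $\nu=\operatorname{tr}P$, and let

$$
M_1=J'(I-P)J,\qquad M_2=D(I-P)J,\qquad M_3=DP^2D'.
$$

However large $J$ is, its singular value decomposition shows that

$$
\|M_l\|\le C,\qquad\|M_l\|_F^2\le C\nu,\qquad\operatorname{tr}M_1=\nu,\qquad\operatorname{tr}M_3\le C\nu,\qquad M_1\preceq J'J .
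$$

The entries of the $M_l$ are ratios of polynomials in $\theta$ of degree at most $8N$, with the common positive denominator $\det(I+JJ')^2$. Compare each entry with each multiple of $N^{-2}$ in a fixed interval containing its range. The outcomes are the signs of at most $CN^4$ polynomials of degree at most $8N$. By Warren's bound, they divide $\mathbb R^p$ into at most $e^{C\lambda}$ classes. Within a class, each $M_l$ varies by at most $1/N$ in Frobenius norm, and its trace by at most $1/N$.

Apply the Hanson–Wright inequality, with $s$ a large multiple of $\lambda$, to the identity matrix and to one representative of each class. With probability at least $1-e^{-\lambda}$, we obtain $|\xi|^2\le C(N+\lambda)$ and

$$
|\xi'M_l\xi-\operatorname{tr}M_l|\le\nu/2+C\lambda,\qquad l=1,2,3, \tag{5.1}
$$

at every representative. Moving within a class changes each side by at most $C(|\xi|^2+1)/N\le C\lambda$. So (5.1) holds for all $\theta$, after enlarging $C$.

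For $l=1$, (5.1) and $M_1\preceq J'J$ give

$$
\nu\le2|Hy|^2+C\lambda . \tag{5.2}
$$

Now suppose that $\|H\|\le1$. Since $Qy=D'\xi$ and $H=JD$,

$$
\langle Hy,Qy\rangle-\operatorname{tr}H=(\xi'M_2\xi-\operatorname{tr}M_2)+\langle PD'\xi,Hy\rangle-\operatorname{tr}(PH).
$$

The first term is controlled by (5.1). The second has modulus at most $\xi'M_3\xi+|Hy|^2\le C(\nu+\lambda)+|Hy|^2$, and the third has modulus at most $\nu$. Moreover,

$$
\|H\|_F^2=\operatorname{tr}(H'PH)+\operatorname{tr}(D'M_1D)\le C\nu .
$$

In view of (5.2), we conclude that

$$
|\langle Hy,Qy\rangle-\operatorname{tr}H|+\|H\|_F^2\le C(|Hy|^2+\lambda)\qquad\text{whenever }\|H\|\le1 .
$$

For general $H\ne0$, apply this to $\lambda^{1/2}H/(|Hy|^2+\lambda\|H\|^2)^{1/2}$. ∎

**Lemma 3.** *(i) If $a_1$ and $a_2$ are not integers, then $\phi_1,\dots,\phi_4$ are linearly independent over $\mathbb C$.*

*(ii) For all $\vartheta,\tilde\vartheta\in\mathcal K$,*

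$$
C^{-1}|\vartheta-\tilde\vartheta|\le\|h(\vartheta)-h(\tilde\vartheta)\|_{L^2}\le C|\vartheta-\tilde\vartheta| .
$$

**Proof.** On the unit circle, away from $z=1$, put $X=\log\bar w=\log(1-1/z)$ and $Y=\log w=\log(1-z)$. We claim that the functions

$$
X^jY^ke^{a_1X+a_2Y},\qquad j,k\in\{0,1,\dots\},\quad(a_1,a_2)\in[0,1)^2, \tag{5.3}
$$

are linearly independent over the rational functions of $z$.

Analytic continuation round a loop enclosing $0$ but not $1$ changes $X$ by $\pm2\pi\mathrm i$ and preserves $Y$. A loop enclosing both points changes $Y$ by $\pm2\pi\mathrm i$ and preserves $X$. Any linear relation therefore persists when $(X,Y)$ is replaced by $(X+2\pi\mathrm ip,Y+2\pi\mathrm iq)$, for all integers $p$ and $q$. For fixed $z$, the resulting functions of $(p,q)$ are linearly independent, because distinct pairs $(a_1,a_2)$ give distinct characters of $\mathbb Z^2$, and these are multiplied by linearly independent polynomials. This proves the claim.

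Since $e^X$ and $e^Y$ are rational, only the exponents modulo one matter. After division by $|w|^{8b}$, the four functions $\phi_l$ have exponents $(a_1,a_2)$, $(a_1,0)$, $(0,a_2)$ and $(0,0)$. These are distinct modulo one, which proves (i).

For (ii), write

$$
|w|^{-8b}h(\vartheta)=v_1e^{a(X+Y)}-v_2(ze^{aX}+z^{-1}e^{aY})+v_3 .
$$

Only the first term has two noninteger exponents, and $v_1>0$. So by the independence of (5.3), $h(\vartheta)=h(\tilde\vartheta)$ forces $v_1|w|^{2a}=\tilde v_1|w|^{2\tilde a}$. Hence $a=\tilde a$, and (i) gives $\vartheta=\tilde\vartheta$.

Next, the derivative of $|w|^{-8b}h$ in a direction $(\dot a,\dot v_1,\dot v_2,\dot v_3)$ contains the term $\dot av_1Ye^{a(X+Y)}$, and no other term of that type. If the derivative vanishes, then $\dot a=0$, and (i) shows that the remaining components vanish too.

Thus $h$ is smooth near the compact set $\mathcal K$, injective on $\mathcal K$, and has an injective derivative there. Smoothness gives the upper bound. If the lower bound failed, there would be convergent sequences $\vartheta_k\ne\tilde\vartheta_k$ with

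$$
\|h(\vartheta_k)-h(\tilde\vartheta_k)\|_{L^2}/|\vartheta_k-\tilde\vartheta_k|\to0 .
$$

Injectivity would make their limits coincide. A limit of their normalized differences would then be a unit vector annihilated by the derivative, a contradiction. ∎
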